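\documentclass[a4paper, 11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{a4wide}

\title{When Tits' presentation of a rank two \\ Kac--Moody group is faithful}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem*{mtheorem}{Main Theorem}
\newtheorem*{mcorollary}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\GG}{\mathfrak{G}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tY}{\widetilde Y}
\newcommand{\ts}{\tilde s}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\maketitle

\begin{abstract}
We study whether Tits' Kac--Moody group over a domain, which is defined by generators and relations, embeds in the Kac--Moody group over the field of fractions. Over the integers we decide this for every generalised Cartan matrix of rank two, with a single exception: outside spherical type, the answer is positive exactly when the matrix is not affine and has no entry $-1$. We also treat polynomial rings, local rings and rings of $S$-integers. The main tool is a maximum principle for generalised minors on the product of the two trees of the twin building.
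\end{abstract}

\section{Introduction}

The \textbf{Tits group} $\GG_A(R)$, attached in \cite{Tits} to a generalised Cartan matrix $A$ and a commutative ring $R$, is defined by a presentation in the style of Steinberg. Over a field it is the minimal Kac--Moody group. If $R$ is a domain with field of fractions $K$, the \textbf{injectivity problem} asks whether the natural map
\[
 \varphi_R\colon \GG_A(R)\to\GG_A(K)
\]
is injective, that is, whether Tits' relations account for all the relations between integral root elements.

The problem goes back to \cite{Tits}, where injectivity is one of the axioms required of a Kac--Moody group functor but is not established for the functor given by the presentation. In spherical type it belongs to unstable algebraic $K$-theory, and $\varphi_\Z$ is injective, see \cite{Behr}. Beyond that case, Allcock and Carbone \cite{All,AC} have found small presentations of many Tits groups, and injectivity over $\Z$ is an unproved hypothesis in the comparison made by Carbone and Wagner \cite{CW} with groups defined by representations. Marquis \cite{Ma25} has proved injectivity over valuation rings for $2$-spherical matrices, under a mild additional condition. We know of no earlier result over $\Z$ for a hyperbolic matrix of rank two.

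This paper deals with the non-spherical matrices of rank two,
\[
 A=\begin{pmatrix}2&-a\\-b&2\end{pmatrix},\qquad 1\le a\le b,\quad ab\ge4,
\]
and with groups of simply connected type.

\begin{mtheorem}
Assume that $(a,b)\ne(2,3)$. Then $\GG_A(\Z)\to\GG_A(\Q)$ is injective if and only if $a\ge 2$ and $(a,b)\neq(2,2)$.
\end{mtheorem}

We have not been able to decide the case $(a,b)=(2,3)$. Over other arithmetic rings, the answer turns out to depend on the group of units.

\begin{mcorollary}
Assume that $a\ge2$ and $a(b-2)\ge8$. Let $R$ be the ring of $S$-integers of a global field, other than the ring of integers of $\Q(\sqrt{-d})$ with $d\in\{1,2,3,7,11\}$. Then $\varphi_R$ is injective if and only if $R^\times$ is finite.
\end{mcorollary}

\subsection{Intermediate results}

Following Cohn \cite{Cohn}, we call $R$ \textbf{discretely normed} if $K$ carries an absolute value, either ultrametric or induced by an embedding in $\CC$, such that $|r|=1$ for all $r\in R^\times$ and $|r|\ge2$ for all other non-zero $r\in R$. Besides $\Z$, examples include polynomial rings in any number of variables over a field, with $|f|=2^{\deg f}$. We say that the pair $(A,R)$ is \textbf{admissible} if $R$ is discretely normed, $a\ge2$, and one of the following holds:
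\begin{itemize}
\item[(a)] the absolute value is ultrametric and $ab>4$;
\item[(b)] $a(b-2)\ge8$;
\item[(c)] $R=\Z$ and $(a,b)\ne(2,2),(2,3)$.
\end{itemize}

The group $\GG_A(K)$ acts on a product $X$ of two trees. Inside $X$ there is a product $X_R$ of subtrees defined over $R$. Half of the vertices of $X_R$, which we call even, carry a generalised minor $\Delta\in R$, well defined up to a unit (see Section~\ref{sec:minors}). The first step is a maximum principle for this function.

\begin{theorem}\label{thm:max}
Let $(A,R)$ be admissible and let $D\to X_R$ be a reduced disc diagram. If $\Delta$ is zero or a unit at every even vertex of the boundary of $D$, then the same holds at every even vertex of $D$.
\end{theorem}

A relation between integral root elements traces a loop along which $\Delta$ is zero or a unit. Theorem~\ref{thm:max} allows us to shrink that loop one square at a time, using Tits' relations only.

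\begin{theorem}\label{thm:inj}
If $(A,R)$ is admissible, then $\varphi_R$ is injective.
\end{theorem}

Conversely, a loop which encloses a vertex where $\Delta$ is a non-zero non-unit gives a relation missing from the presentation.

\begin{theorem}\label{thm:noninj}
The map $\varphi_R$ is not injective in either of the following cases:
\begin{itemize}
\item[(i)] $R$ contains a non-zero non-unit $c$ and a unit $u\ne1$ with $u\equiv1 \bmod c^a$;
\item[(ii)] $R=\Z$ and $a=b=2$.
\end{itemize}
\end{theorem}

Taking $u=1+c^a$, we see that (i) holds for every local domain which is not a field. So the theorem of Marquis quoted above fails for every non-spherical matrix of rank two.

The last consequence should be compared with the rigidity theorems of Farahmand Parsa, Horn and K\"ohl \cite{FHK} for arithmetic Kac--Moody groups of $2$-spherical type.

\begin{corollary}\label{cor:parity}
Among the matrices $A$ with $a\ge 2$ and $(a,b)\ne(2,2),(2,3)$, the isomorphism type of the subgroup of $\GG_A(\Q)$ generated by the integral root elements depends only on the parities of $a$ and $b$.
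\end{corollary}

Several ingredients come from earlier work. The determinantal identity of Lemma~\ref{lem:det} is due to Fomin and Zelevinsky \cite{FZ}, and to Williams \cite{Wil} in the Kac--Moody setting. Lemma~\ref{lem:rankone} is Cohn's argument for $\SL_2$ \cite{Cohn}. Uniqueness of fillings in a product of two trees was used by Bux and Wortman \cite{BW} to detect relations in $\SL_2(\Z[t,t^{-1}])$. The relation behind Theorem~\ref{thm:noninj}(i) is modelled on the Dennis--Stein symbols \cite{DS}.

\subsection*{Plan of the paper}
Section~\ref{sec:setup} recalls the presentation and the twin tree, and introduces the minors and an auxiliary square complex. Theorems~\ref{thm:max}, \ref{thm:inj} and~\ref{thm:noninj} are proved in Sections~\ref{sec:max}, \ref{sec:inj} and~\ref{sec:noninj} respectively. The Main Theorem and the two corollaries are deduced in Section~\ref{sec:appl}.

\section{Kac--Moody groups of rank two}\label{sec:setup}

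Our references for standard facts are \cite{Tits}, \cite[Chapter~7]{Ma18} and \cite[Chapter~8]{AB}. Throughout, $R$ is a domain and $\{i,j\}=\{1,2\}$. We put $m_1=a$ and $m_2=b$, and write $\GG=\GG_A(R)$, $G=\GG_A(K)$, $\varphi=\varphi_R$ and $E=\varphi(\GG)$.

\subsection{The presentation and the twin tree}

The Weyl group $W=\la s_1,s_2\ra$ is infinite dihedral. We let it act on the real line $\AAA$, with vertex set $\Z$, so that $s_j$ is the reflection in the point $i$. The real roots are identified with the closed half-lines bounded by a vertex, the simple roots being $\alpha_1=(-\infty,2]$ and $\alpha_2=[1,\infty)$. We set $\gamma_k=(-\infty,k]$. Two roots form a prenilpotent pair exactly when they are nested.

The torus $T(R)$ consists of the elements $h_1(u)h_2(u')$ with $u,u'\in R^\times$, and we have $\alpha_i(h_i(u))=u^2$ and $\alpha_j(h_i(u))=u^{-m_i}$. The group $\GG$ is generated by $T(R)$ and by the \textbf{root groups} $U_\alpha=\{x_\alpha(r)\mid r\in R\}$, one for each real root. Write $x_i=x_{\alpha_i}$, $y_i=x_{-\alpha_i}$, $\ts_i(u)=x_i(u)y_i(-u^{-1})x_i(u)$ and $\ts_i=\ts_i(1)$. The defining relations are as follows.
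\begin{itemize}
\item[(R0)] Each $x_\alpha$ is additive. For distinct nested roots $\alpha,\beta$, the commutator $[x_\alpha(r),x_\beta(r')]$ is a prescribed product of elements $x_{k\alpha+l\beta}(C^{\alpha\beta}_{kl}r^kr'^l)$, where $k,l\ge1$ and $C^{\alpha\beta}_{kl}\in\Z$. The roots which occur lie strictly between $\alpha$ and $\beta$.
\item[(R1)] $t\,x_\alpha(r)\,t^{-1}=x_\alpha(\alpha(t)r)$ for $t\in T(R)$.
\item[(R2)] $\ts_i\,t\,\ts_i^{-1}=s_i(t)$ for $t\in T(R)$, and $\ts_i(u)=h_i(u)\ts_i$ for $u\in R^\times$.
\item[(R3)] $\ts_i\,x_\alpha(r)\,\ts_i^{-1}=x_{s_i\alpha}(\pm r)$, with signs prescribed by the Lie algebra.
\end{itemize}
In particular $x_i(r)$ commutes with $y_j(r')$. The group $N=\la T(R),\ts_1,\ts_2\ra$ satisfies $N/T(R)=W$.

Let $\psi_i\colon\SL_2(K)\to G$ be the homomorphism sending the elementary matrices to $x_i(r)$ and $y_i(r)$. The group $G$ has Borel subgroups $B^\pm$ and parabolic subgroups $P_i^\pm=\la B^\pm,\psi_i(\SL_2(K))\ra$. These satisfy $P_i^+\cap P_i^-=T(K)\psi_i(\SL_2(K))$, and the Birkhoff decomposition $G=\bigsqcup_{w\in W}B^-wB^+$ holds.

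The two buildings $X^\pm$ of $G$ are trees. Each contains a copy $\AAA^\pm$ of $\AAA$, on which $N$ acts through $W$. The vertex $i\in\AAA^\pm$ has stabiliser $P_j^\pm$, and the vertices in its orbit are said to have \textbf{type} $i$. The edge $[1,2]$ has stabiliser $B^\pm$. For $r\ne0$, the set of points of $\AAA^+$ fixed by $x_\alpha(r)$ is $\alpha$, and the set of points of $\AAA^-$ that it fixes is $-\alpha$.

Let $X_R^\pm=E\cdot\AAA^\pm$. This is a subtree, because $E$ is generated by elements fixing one of the vertices $1,2$. All its vertices of type $i$ lie in $E\cdot i$. We shall work with the square complexes
\[
 F=\AAA^+\times\AAA^-\ \subseteq\ Y=E\cdot F\ \subseteq\ X_R=X_R^+\times X_R^-\ \subseteq\ X=X^+\times X^-,
\]
where $G$ acts diagonally. An edge is \textbf{horizontal} if its second coordinate is constant, and \textbf{vertical} otherwise. A vertex $(x,y)$ is \textbf{even}, of type $i$, if $x$ and $y$ both have type $i$. Each square has two even vertices. They are opposite corners and have different types.

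\subsection{Generalised minors}\label{sec:minors}

Let $V_i$ be the standard $\Z$-form of the irreducible module whose highest weight is the fundamental weight $\omega_i$. Let $v_i$ generate its highest weight space, and let $v_i^*$ be the corresponding coordinate. The group $G$ acts on $V_i\otimes K$, and $E$ preserves $V_i\otimes R$.

Let $\Pi_i\cong K^2$ be the sum of the weight spaces of weights $\omega_i$ and $\omega_i-\alpha_i$. We give it the integral basis $(v_i,f_iv_i)$, in which $\psi_i(\SL_2(K))$ acts in the standard way. The plane $\Pi_i$ is preserved by $P_i^+$, and the sum of the other weight spaces is preserved by $P_i^-$. The lines spanned by $v_i$ and $v_i^*$ are preserved by $P_j^+$ and $P_j^-$ respectively. For $g\in G$, let $M_i(g)$ be the $2\times2$ block of $g$ on $\Pi_i$, and let $\Delta_i(g)=v_i^*(gv_i)$ be its upper left entry.

\begin{lemma}\label{lem:det}
We have $\det M_j(g)=\Delta_i(g)^{m_i}$ for all $g\in G$.
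\end{lemma}

\begin{proof}
The characters $2\omega_j-\alpha_j$ and $m_i\omega_i$ agree on $T(K)$. Hence both sides transform in the same way under left multiplication by $B^-$ and right multiplication by $B^+$, and we may assume that $g$ is a product of the $\ts_1,\ts_2$ representing some $w\in W$. For $g=1$ and $g=\ts_j$, both sides equal $1$. If $w\notin\la s_j\ra$, then $w$ fixes neither of the dominant weights $\omega_i$ and $2\omega_j-\alpha_j$. So $\Delta_i(g)=0$, and $w$ does not permute the two weights of $\Pi_j$, whence $\det M_j(g)=0$.
\end{proof}

For an even vertex $(x,y)=(g\cdot i,h\cdot i)$ of $X_R$, with $g,h\in E$, we set
\[
 \Delta(x,y)=\Delta_i(h^{-1}g)\in R .
\]
An element of $E\cap P_j^+$ multiplies $v_i$ by a unit of $R$, and similarly for $E\cap P_j^-$ and $v_i^*$. So $\Delta$ is well defined up to a unit, and it is $E$-invariant. At an even vertex $(u,v)$ of $F$ it pairs two extremal weight vectors, so it is a unit if $u=v$ and zero otherwise. In particular, \emph{$\Delta$ is zero or a unit at every even vertex of $Y$.}

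\begin{lemma}\label{lem:link}
Let $(x,y)=(g\cdot i,h\cdot i)$ be as above and let $M=M_j(h^{-1}g)$. One can attach a unimodular column $\xi(x')\in R^2$ to each neighbour $x'$ of $x$ in $X_R^+$, and a unimodular row $\eta(y')\in R^2$ to each neighbour $y'$ of $y$ in $X_R^-$, in such a way that distinct neighbours give linearly independent vectors and, up to units,
\[
 \Delta(x',y')=\eta(y')\,M\,\xi(x'),\qquad \det M=\Delta(x,y)^{m_i}.
\]
\end{lemma}

\begin{proof}
Write $x'=g'\cdot j$ and $y'=h'\cdot j$ with $g',h'\in E$. Set $\xi(x')=g^{-1}g'v_j$ and $\eta(y')=v_j^*\circ h'^{-1}h$. Both are integral and unimodular. Up to scalars, they are translates of $v_j$ and $v_j^*$ under $P_j^+$ and $P_j^-$ respectively. Therefore $\xi(x')$ lies in $\Pi_j$, and $\eta(y')$ factors through the projection to $\Pi_j$. This gives the first formula, and the second is Lemma~\ref{lem:det}. Independence holds because $P_j^+/B^+$ and $P_j^-/B^-$ are the projective lines of $\Pi_j$ and of its dual.
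\end{proof}

\subsection{The complex of the presentation}

For a point $z=(u,v)$ of $F$, let $H_z\le\GG$ be generated by the stabiliser of $z$ in $N$ and by the root groups $U_\alpha$ with $u\in\alpha$ and $v\in-\alpha$. Then $\varphi(H_z)$ fixes $z$, and $nH_zn^{-1}=H_{nz}$ for $n\in N$. The group $H_z$ depends only on the open cell $\sigma$ containing $z$, so we also denote it by $H_\sigma$. It is contained in the groups attached to the faces of $\sigma$. For integers $u<v$ we have
\[
 H_{(u,v)}=\la T(R),U_{\gamma_u},\dots,U_{\gamma_v}\ra,\qquad H_{(i,i)}=\la T(R),U_{\alpha_j},U_{-\alpha_j}\ra .
\]

Let $\tY$ be the quotient of $\GG\times F$ in which $(g,z)$ and $(g',nz)$ are identified whenever $n\in N$ and $g^{-1}g'n\in H_z$. We write $\la g,z\ra$ for the class of $(g,z)$. This is a square complex on which $\GG$ acts, and $\pi\la g,z\ra=\varphi(g)z$ defines a combinatorial map $\pi\colon\tY\to Y$. The edges at a vertex $\la g,z\ra$ are the $\la gh,e\ra$, where $h\in H_z$ and $e$ is an edge of $F$ at $z$. The complex $\tY$ is connected, since $H_{(1,1)}$ and $H_{(2,2)}$ generate $\GG$. The \textbf{level} of a vertex $\la g,(u,v)\ra$ is $|u-v|$.

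\section{A maximum principle}\label{sec:max}

A \textbf{disc diagram} in $X_R$ is a finite contractible planar square complex $D$ with a combinatorial map to $X_R$. It is \textbf{reduced} if no two squares are folded onto each other across a common edge. As $X_R$ is simply connected, van Kampen's lemma shows that every closed edge path in it is the boundary path of a reduced diagram (see \cite{MW}). In a reduced diagram, the link of an interior vertex is a circle immersed in a complete bipartite graph, so it has at least four edges. In particular $D$ is CAT(0).

\subsection{Cycles of vectors}

Let $M$ be a $2\times2$ matrix over $R$ with $\det M\ne0$. A \textbf{cycle} is a cyclic sequence $\xi_1,\eta_1,\dots,\xi_k,\eta_k$ of unimodular columns and rows in $R^2$ such that, for each $l$, the vectors $\xi_l,\xi_{l+1}$ are independent and so are $\eta_l,\eta_{l+1}$. Its \textbf{values} are the numbers $|\eta_lM\xi_l|$ and $|\eta_lM\xi_{l+1}|$, in their cyclic order.

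By Lemma~\ref{lem:link}, an interior even vertex $q$ of a reduced diagram with $\Delta(q)\ne0$ gives a cycle. Its values are those of $|\Delta|$ at the corners opposite to $q$ in the successive squares around $q$.

We write $\wedge$ for the determinant of two columns, and define $\zeta_l\in R^2$ by $\zeta_l\wedge\xi=\eta_lM\xi$ for all $\xi$. Then $\zeta_{l-1}\wedge\zeta_l$ is a non-zero multiple of $\det M$ in $R$. Any three columns satisfy
\begin{equation}\label{eq:three}
 (p\wedge p')\,p''+(p'\wedge p'')\,p+(p''\wedge p)\,p'=0 .
\end{equation}

\begin{lemma}\label{lem:cycle}
Let $R$ be discretely normed, and suppose that all the values of a cycle are at most $\mu$, where $\mu>0$. Then $|\det M|<4\mu^2$. In the ultrametric case, $|\det M|\le\mu^2$.
\end{lemma}

\begin{proof}
Suppose first that $K\subseteq\CC$, and use the Hermitian norm on $K^2$. Let $L=\max\|\xi_l\|$ and $L'=\max\|\zeta_l\|$. Apply \eqref{eq:three} to $\xi_l,\xi_{l+1},\zeta_l$. Since $|\xi_l\wedge\xi_{l+1}|\ge1$, we get $\|\zeta_l\|<2\mu L$. The inequality is strict because $\xi_l$ and $\xi_{l+1}$ are independent. Applying \eqref{eq:three} to $\zeta_{l-1},\zeta_l,\xi_l$ gives in the same way $|\det M|\,\|\xi_l\|<2\mu L'$. Hence $|\det M|\,L<4\mu^2L$. In the ultrametric case, the same argument with the maximum norm gives $L'\le\mu L$ and $|\det M|\,L\le\mu L'$.
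\end{proof}

Over the integers this can be sharpened.

\begin{lemma}\label{lem:cycleZ}
Let $R=\Z$. In every cycle there is an index $l$ such that the four consecutive values
\[
 c_1=|\eta_{l-1}M\xi_{l-1}|,\quad c_2=|\eta_{l-1}M\xi_l|,\quad c_3=|\eta_lM\xi_l|,\quad c_4=|\eta_lM\xi_{l+1}|
\]
satisfy $|\det M|\le|\zeta_{l-1}\wedge\zeta_l|\le c_1c_3+c_2c_4+c_2c_3$.
\end{lemma}

\begin{proof}
Choose $\xi_l$ of maximal Euclidean norm. Put $p=|\xi_{l-1}\wedge\xi_l|$, $p'=|\xi_l\wedge\xi_{l+1}|$ and $r=|\xi_{l-1}\wedge\xi_{l+1}|$. By \eqref{eq:three} we have $r\xi_l=\pm p'\xi_{l-1}\pm p\xi_{l+1}$. If $r\neq0$, the triangle inequality is strict. So in all cases $r\le p+p'-1\le pp'$. Again by \eqref{eq:three},
\[
 p\,\zeta_{l-1}=\pm c_1\xi_l\pm c_2\xi_{l-1},\qquad p'\zeta_l=\pm c_4\xi_l\pm c_3\xi_{l+1}.
\]
Therefore $pp'\,|\zeta_{l-1}\wedge\zeta_l|\le p'c_1c_3+p\,c_2c_4+r\,c_2c_3$, and it remains to divide by $pp'$.
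\end{proof}

\subsection{Minors inside a reduced diagram}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Let $\mu_i$ be the larger of $1$ and the maximum of $|\Delta|$ over the even vertices of $D$ of type $i$. Either $\mu_i=1$ or $\mu_i\ge2$, and we must show that $\mu_1=\mu_2=1$. If $\mu_i>1$, then it is attained at an interior vertex. The cycle at that vertex has values at most $\mu_j$, and its matrix satisfies $|\det M|=\mu_i^{m_i}$. The inequalities obtained below in this way hold trivially when $\mu_i=1$.

In case (a), Lemma~\ref{lem:cycle} gives $\mu_1^a\le\mu_2^2$ and $\mu_2^b\le\mu_1^2$. So $\mu_i^{ab}\le\mu_i^4$, and $\mu_i=1$.

In case (b), it gives $\mu_1^a<4\mu_2^2$ and $\mu_2^b<4\mu_1^2$, whence $\mu_2^{ab-4}<4^{a+2}$. If $\mu_2\ge2$, then $ab-4<2a+4$, contrary to the hypothesis. So $\mu_2=1$. Then $\mu_1^a<4$, which forces $\mu_1=1$.

In case (c), suppose first that $a\ge3$ and that $\mu=\max\{\mu_1,\mu_2\}\ge2$. Among the even vertices with $|\Delta|=\mu$, choose one, say $q$, at maximal distance from a base point of $D$. It is an interior vertex. The diagonals of two non-consecutive squares around $q$ form a geodesic through $q$. Since the squared distance to the base point is strictly convex, the two ends of this geodesic cannot both satisfy $|\Delta|=\mu$. Hence the value $\mu$ occurs at most twice in the cycle at $q$, and if it occurs twice, then it does so in consecutive positions. After transposing if necessary, we may assume that these two positions share a row $\eta_l$. Each of the three products in Lemma~\ref{lem:cycleZ} then has a factor at most $\mu-1$. This gives $\mu^3\le3\mu(\mu-1)$, which is false for every $\mu>0$.

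It remains to treat $R=\Z$ with $a=2$ and $b\ge4$. Lemma~\ref{lem:cycleZ} gives $\mu_1^2\le3\mu_2^2$ and $\mu_2^4\le3\mu_1^2$, so $\mu_2\le3$. If $\mu_2=1$ then $\mu_1=1$, and if $\mu_2=3$ then $\mu_1^2=27$, which is absurd. If $\mu_2=2$ then $\mu_1=3$. In that case, apply Lemma~\ref{lem:cycleZ} at a vertex of type $1$ with $|\Delta|=3$. The integer $\zeta_{l-1}\wedge\zeta_l$ is a non-zero multiple of $9$, of absolute value at most $c_1c_3+c_2c_4+c_2c_3\le12$. This sum is at most $8$ unless $c_2=c_3=2$. But then $\zeta_{l-1}$ and $\zeta_l$ are both multiples of the primitive vector $\xi_l$ modulo $2$. So $\zeta_{l-1}\wedge\zeta_l$ is divisible by $18$, a contradiction.
\end{proof}

\section{Injectivity}\label{sec:inj}

We shall prove that $\pi\colon\tY\to X$ is injective on vertices. Three local statements are needed.

\subsection{Vertices of level zero}

\begin{lemma}\label{lem:rankone}
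Let $R$ be discretely normed. If $h\in H_{(i,i)}$ and $\varphi(h)\in B^\pm$, then $h\in T(R)U_{\pm\alpha_j}$.
\end{lemma}

\begin{proof}
Conjugating by $s=\ts_j$, we may assume that the sign is $+$. The group $H_{(i,i)}$ is generated by $s$ and the subgroup $B=T(R)U_{\alpha_j}$. By (R2) and (R3), we have $s^2\in T(R)$, and $s\,x_j(r)\,s\in BsB$ for $r\in R^\times$. If $h\notin B$, an expression for $h$ with as few occurrences of $s$ as possible can therefore be written
\[
 h=\beta\, s\,x_j(r_1)\,s\cdots x_j(r_{k-1})\,s\,\beta',
\]
where $k\ge1$, $\beta,\beta'\in B$, and no $r_l$ is zero or a unit. The lower left entry of the matrix of $\beta^{-1}h\beta'^{-1}$ on $\Pi_j$ is $q_k$, where $q_0=0$, $q_1=-1$ and $q_{l+1}=-r_lq_l-q_{l-1}$. As $|r_l|\ge2$, the sequence $|q_l|$ is strictly increasing. So $q_k\ne0$, and $\varphi(h)\notin B^+$.
\end{proof}

It follows that \emph{two edges of $\tY$ at a vertex of level $0$ which have the same image are equal.} Indeed, we may assume that the vertex is $\la1,(i,i)\ra$ and that the edges are $\la1,e\ra$ and $\la h,e\ra$, where $h\in H_{(i,i)}$ and $e$ is a side of the square $[1,2]^2$. If $\varphi(h)$ fixes $e$, then $\varphi(h)\in B^+$ or $B^-$ according as $e$ is horizontal or vertical. Lemma~\ref{lem:rankone} then gives $h\in H_e$.

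\begin{lemma}\label{lem:square}
Let $\tilde e$ be an edge of $\tY$ with an endpoint of level $0$, and let $\sigma$ be a square of $X_R$ containing $\pi(\tilde e)$. If $\Delta$ is zero or a unit at both even vertices of $\sigma$, then $\sigma$ is the image of a square of $\tY$ containing $\tilde e$.
\end{lemma}

\begin{proof}
We may assume that $\tilde e=\la1,e\ra$, where $e$ is a side of $[1,2]^2$ containing $(i,i)$. Suppose that $e$ is horizontal, so that $\sigma=[1,2]\times[i,y']$ for some neighbour $y'$ of $i$. Apply Lemma~\ref{lem:link} with $g=h=1$. The first entry of the row $\eta(y')$ is $\Delta(j,y')$. If it is zero, then $y'=\ts_j\cdot j$, so $\sigma\subseteq F$ and $\la1,\sigma\ra$ is a lift. If it is a unit, then $\eta(y')$ is proportional to $(1,-r)$ for some $r\in R$, so $y'=x_j(r)\cdot j$. Since $x_j(r)\in H_e$, the square $\la x_j(r),[1,2]^2\ra$ is a lift. The vertical case is the same, with $y_j$ in place of $x_j$.
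\end{proof}

\subsection{Paths of positive level}

\begin{lemma}\label{lem:horoball}
Let $q_0,\dots,q_k$ be an edge path in $\tY$, with $k\ge2$, such that $q_1,\dots,q_{k-1}$ have positive level. If $\pi(q_0)=\pi(q_k)$, then $q_0=q_k$.
\end{lemma}

\begin{proof}
Let $Q\le\GG$ be generated by $T(R)$ and all the $U_{\gamma_l}$. It contains $H_{(u,v)}$ whenever $u<v$. After a translation we have $q_1=\la1,(u_1,v_1)\ra$ with $u_1<v_1$. Proceeding along the path, we see that every $q_l$ has the form $\la p_l,(u_l,v_l)\ra$ with $p_l\in Q$ and $u_l\le v_l$. Translating again, we may assume that $q_0=\la1,z\ra$ and $q_k=\la p,z'\ra$, where $p\in Q$, $z=(u,v)$ and $\varphi(p)z'=z$.

The element $\varphi(p)$ fixes a ray in each of $\AAA^+$ and $\AAA^-$. Comparing distances to remote points of these rays gives $z'=z$. By (R0) and (R1) we may write $p=t\prod_lx_{\gamma_l}(r_l)$, where $t\in T(R)$ and the factors are in increasing order of $l$. If $l$ is the least index with $r_l\ne0$, then $\varphi(p)$ fixes $(-\infty,l]\subseteq\AAA^+$ and moves $l+1$. As it fixes $u$, we have $l\ge u$. Using $\AAA^-$ and $p^{-1}$, we see in the same way that the greatest such index is at most $v$. Hence $p\in H_z$, and $q_k=q_0$.
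\end{proof}

\subsection{Shrinking a loop}

\begin{proposition}\label{prop:closed}
Let $(A,R)$ be admissible. Every edge path $\tilde p$ in $\tY$ whose image is closed is itself closed.
\end{proposition}

\begin{proof}
The image of $\tilde p$ is the boundary path $p$ of a reduced diagram $D\to X_R$. We argue by induction on the number of edges of $D$, the case of a point being trivial.

Suppose that $p=p_1p_2p_3$, where $p_2$ is a proper non-trivial subpath which is closed in $D$. Then $D$ is the union of two smaller diagrams meeting in a vertex, with boundary paths $p_2$ and $p_1p_3$. By induction the lift $\tilde p_2$ is closed. So $\tilde p_1\tilde p_3$ is a path, and it is closed by induction as well.

Otherwise, $D$ is a single edge or is homeomorphic to a disc. If no vertex of $\tilde p$ other than its endpoints has level $0$, we conclude by Lemma~\ref{lem:horoball}. So assume that there is such a vertex. If $D$ is a single edge, we conclude by the observation following Lemma~\ref{lem:rankone}. If $D$ is a disc, choose an edge $\tilde e$ of $\tilde p$ with an endpoint of level $0$. The corresponding edge $e$ of $D$ lies in a square $\sigma$. The boundary of $D$ maps into $Y$, so Theorem~\ref{thm:max} applies to $D$. By Lemma~\ref{lem:square}, the square $\sigma$ therefore lifts along $\tilde e$. Replacing $\tilde e$ by the other three sides of the lift, we obtain a path with the same endpoints as $\tilde p$. Its image bounds the reduced diagram obtained from $D$ by deleting the interiors of $e$ and $\sigma$, so it is closed by induction.
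\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inj}]
Let $\kappa\in\ker\varphi$ and $o=\la1,(1,1)\ra$. Since $\tY$ is connected, Proposition~\ref{prop:closed} gives $\kappa o=o$, that is, $\kappa\in H_{(1,1)}$. By Lemma~\ref{lem:rankone} we have $\kappa\in T(R)U_{\alpha_2}$, and $\varphi$ is injective on this subgroup.
\end{proof}

\section{Relations missing from the presentation}\label{sec:noninj}

In this section $(A,R)$ is not assumed to be admissible.

\begin{lemma}\label{lem:obstruction}
Let $D$ be a subcomplex of $X$ homeomorphic to a closed disc. If its boundary is the image of a closed edge path of $\tY$, then $D\subseteq Y$.
\end{lemma}

\begin{proof}
Let $\widehat Y$ be the universal cover of $Y$, and fix a lift $z\mapsto\hat z$ of $F$. Each generator $t$ or $x_\alpha(r)$ of $\GG$ fixes pointwise a connected subset of $F$, namely $F$ or $\alpha\times(-\alpha)$. Lift it to the automorphism of $\widehat Y$ which fixes the lift of that subset.

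We claim that these lifts satisfy the defining relations. In each of (R0), (R1) and (R2), all the generators involved fix a common point $\hat z$, and a lift of the identity which has a fixed point is trivial. The lift of $\ts_j$ fixes the point above $(i,i)$, so it preserves the lift of $F$ and acts on it as $s_j$. Hence both sides of (R3) fix the same lifted quadrant, and the claim follows.

Thus $\GG$ acts on $\widehat Y$, and $\la g,z\ra\mapsto g\hat z$ is a well-defined lift of $\pi$. So $\partial D$ is null-homotopic in $Y$, and therefore bounds a cellular $2$-chain of $Y$. As $X$ is contractible of dimension $2$, a $2$-chain of $X$ is determined by its boundary. The chain must then be the fundamental chain of $D$.
\end{proof}

\subsection{Units congruent to one}

\begin{proof}[Proof of Theorem~\ref{thm:noninj}(i)]
Write $u=1+\lambda c^a$, with $0\ne\lambda\in R$. Consider the following elements of $\GG$, where $r\in R$:
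\[
 g=x_1(c)\,\ts_1^{-1},\qquad Z(r)=g\,y_2(r)\,g^{-1},\qquad h=y_1\big((1-u^b)/c\big)\,h_2(u).
\]
In $G$ we have $g=\psi_1\mat{c}{-1}{1}{0}=\theta\,h_1(c)\,x_1(-1/c)$, where $\theta=y_1(1/c)$. Since $x_i$ commutes with $y_j$, it follows that in $G$
\[
 x_2(r)=\theta\,x_2(r)\,\theta^{-1},\qquad Z(r)=\theta\,y_2(c^ar)\,\theta^{-1},\qquad h=\theta\,h_2(u)\,\theta^{-1}.
\]
Conjugating by $\theta$ the identity $x_2(\lambda)y_2(c^a)=y_2(c^a/u)\,h_2(u)\,x_2(\lambda/u)$, which comes from $\SL_2(K)$, we find that
\begin{equation}\label{eq:rel}
 x_2(\lambda)\,Z(1)=Z(u^{-1})\,h\,x_2(\lambda u^{-1})
\end{equation}
holds in $G$. We show that it fails in $\GG$.

Let $o=\la1,(2,2)\ra$, $q=\la1,(2,1)\ra$ and $q'=\la g,(1,2)\ra$. Since $g\in H_{(2,2)}$, both $q$ and $q'$ are adjacent to $o$. The elements $x_2(r)$ and $h$ fix $q$, and the elements $Z(r)$ fix $q'$. So we have two edge paths in $\tY$:
\begin{gather*}
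 o,\quad q,\quad x_2(\lambda)o,\quad x_2(\lambda)q',\quad x_2(\lambda)Z(1)o;\\
 o,\quad q',\quad Z(u^{-1})o,\quad Z(u^{-1})q,\quad Z(u^{-1})\,h\,x_2(\lambda u^{-1})o.
\end{gather*}

To describe their images, let $x=g\cdot1=\theta\cdot1$ and $x'=2$ in $X^+$, and let $y=1$ and $y'=2$ in $X^-$. The formulae above show that all the $x_2(r)$ and $Z(r)$ fix both $x$ and $y$. Then $x''=Z(u^{-1})x'$ is a neighbour of $x$ distinct from $x'$, and $y''=x_2(\lambda)y'$ is a neighbour of $y$ distinct from $y'$. As \eqref{eq:rel} holds in $G$, the two images have the same endpoint, and they are
\begin{gather*}
 (x',y'),\ (x',y),\ (x',y''),\ (x,y''),\ (x'',y'');\\
 (x',y'),\ (x,y'),\ (x'',y'),\ (x'',y),\ (x'',y'').
\end{gather*}
Together they bound the disc $[x',x'']\times[y',y'']$. Its centre satisfies $\Delta(x,y)=\Delta_1(g)=c$, so it does not lie in $Y$. By Lemma~\ref{lem:obstruction}, the two paths have different endpoints in $\tY$. Hence \eqref{eq:rel} fails in $\GG$.
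\end{proof}

\subsection{The affine matrix}

The array of minors used below is an instance of a number wall, see \cite{Lun}.

\begin{proof}[Proof of Theorem~\ref{thm:noninj}(ii)]
Here $\gamma_k=\alpha_1+(k-2)\delta$, where $\delta=\alpha_1+\alpha_2$. Let
\[
 g=x_{\gamma_{-1}}(r_{-1})\,x_{\gamma_0}(r_0)\,x_{\gamma_1}(r_1)\,x_{\gamma_2}(r_2),
\]
with integers $r_k$ to be chosen, and put $r_k=0$ for the other values of $k$. For a vertex $u$ of $\AAA$, write $u=n_u\cdot i$ with $n_u\in N$, and set $e_u=n_uv_i$ and $e_u^*=v_i^*\circ n_u^{-1}$. Let $d(u,v)=e_v^*(ge_u)$ for $u\equiv v\bmod2$. This is the value of $\Delta$ at $(g\cdot u,v)$.

The weights of $e_{k-1}$ and $e_{k+1}$ differ by $\gamma_k$, and the linear form with $\alpha_1\mapsto1$ and $\delta\mapsto0$ takes the value $1$ on every $\gamma_k$. It follows that $d(k,k)=1$ and $d(k+1,k-1)=\pm r_k$, with a sign independent of the choice of the $r_l$. By Lemma~\ref{lem:det},
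\[
 d(u+1,v+1)\,d(u-1,v-1)-d(u+1,v-1)\,d(u-1,v+1)=\varepsilon_u\varepsilon_v\,d(u,v)^2,
\]
where $\varepsilon_u=\pm1$ is the determinant of the basis $(n_u^{-1}e_{u+1},n_u^{-1}e_{u-1})$ of $\Pi_j$. This sign depends only on $e_{u+1}$ and $e_{u-1}$, and it changes when one of them is negated. So we may choose the signs of the $e_u$ successively to make every $\varepsilon_u$ equal to $1$.

Now set $w_n(k)=d(k+n,k-n)$, and choose the $r_k$ to produce the row $w_1$ of the following table. The last two rows are then given by the recurrence above.
\[
\begin{array}{c|rrrr}
 k&-1&0&1&2\\\hline
 w_0(k)&&1&1&\\
 w_1(k)&1&2&2&1\\
 w_2(k)&-1&-2&-2&-1\\
 w_3(k)&&-1&-1&
\end{array}
\]
Let $D\subseteq g\AAA^+\times\AAA^-$ be the disc with coordinates $(u,v)$ in $\big([0,4]\times[-2,0]\big)\cup\big([1,3]\times[-3,1]\big)$. Its four interior even vertices correspond to the entries $\pm2$, so $D\not\subseteq Y$. The eight even vertices of its boundary correspond to the entries $\pm1$.

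We lift $\partial D$ to $\tY$, starting from the vertex $\la x_{\gamma_{-1}}(r_{-1}),(0,0)\ra$, which lies above $(g\cdot0,0)$. At a vertex of level $0$ every edge lifts, because $\SL_2(\Z)$ is transitive on the projective line over $\Q$. A vertex of level $1$ is joined to vertices of level $0$ by both a horizontal and a vertical edge. One of these edges spans a square with the next edge of $\partial D$, and this square lifts by Lemma~\ref{lem:square}. The next vertex has level $0$, since $\Delta$ is a unit there. So the whole of $\partial D$ lifts to a path. Its endpoints are of the form $\la g_1,z\ra$ and $\la g_2,z\ra$, with $z=(2,2)$.

The element $\varphi(g_1^{-1}g_2)$ fixes $z$, so it lies in $T(\Q)\psi_1(\SL_2(\Q))$. It acts integrally on $v_2$ and on $\Pi_1$, and so does its inverse. Hence it lies in $T(\Z)\psi_1(\SL_2(\Z))=\varphi(H_z)$. If $\varphi$ were injective, we would have $g_1^{-1}g_2\in H_z$, and the lifted path would be closed. This contradicts Lemma~\ref{lem:obstruction}.
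\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Arithmetic rings}

\begin{proof}[Proof of the Main Theorem]
If $a\ge2$ and $(a,b)\ne(2,2),(2,3)$, then $(A,\Z)$ is admissible and Theorem~\ref{thm:inj} applies. If $a=1$, apply Theorem~\ref{thm:noninj}(i) with $c=2$ and $u=-1$. The case $(2,2)$ is Theorem~\ref{thm:noninj}(ii).
\end{proof}

\begin{proof}[Proof of the Corollary]
Suppose that $R^\times$ is infinite, and let $c$ be a non-zero non-unit. The ring $R/c^aR$ is finite, so some unit $u\ne1$ is congruent to $1$ modulo $c^a$, and Theorem~\ref{thm:noninj}(i) applies.

If $R^\times$ is finite, then $S$ consists of a single place, by Dirichlet's unit theorem. In positive characteristic, a suitable power of the absolute value at that place makes $R$ discretely normed. In characteristic zero, $R$ is $\Z$ or the ring of integers of an imaginary quadratic field. Such a ring is discretely normed unless it has an element of norm $2$ or $3$, which happens only for the five excluded fields. So Theorem~\ref{thm:inj} applies.
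\end{proof}

\subsection{Dependence on the Cartan matrix}

\begin{proof}[Proof of Corollary~\ref{cor:parity}]
The torus $T(\Z)$ is generated by the elements $\ts_i^2$, so by the Main Theorem the subgroup in question is isomorphic to $\GG_A(\Z)$. It therefore suffices to check that the presentation depends only on the parities of $a$ and $b$.

As $a,b\ge2$, all the commutators in (R0) are trivial, see \cite{MR}. Since $T(\Z)$ has exponent $2$, the relations (R1) and (R2) involve $A$ only modulo $2$. Finally, each real root is uniquely of the form $\alpha=w\alpha_k$ with $w\in W$ and $k\in\{1,2\}$. Changing the signs of the parameters if necessary, we may take $x_\alpha$ to be the conjugate of $x_k$ by the product of the $\ts_i$ along the reduced word for $w$. The sign in (R3) is then $1$ if $s_iw$ is longer than $w$, and $\alpha(\ts_i^2)=\alpha(h_i(-1))$ otherwise. This again depends only on $A$ modulo $2$.
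\end{proof}

\end{document}
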